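\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}

\title{Generalized Sum-Product Phenomena in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a field of characteristic $p$, and let $P,Q\in K[x,y]$ depend on both variables. We show that
$$|P(A,B)|\,|Q(A,B)|\gg\min\{n^{5/2},pn\}$$
for all $A,B\subseteq K$ of size $n$, unless $P$ and $Q$ form an additive or a multiplicative pair. We deduce that $|P(A,A)|\gg\min\{n^{5/4},\sqrt{pn}\}$ unless $P=f(\gamma u(x)+\delta u(y))$ or $P=f(u^l(x)u^m(y))$. For prime fields, this settles the question of Jing, Roy, and Tran about sets of intermediate size. Over $\FF_p$ both bounds are optimal for $n\geq p^{2/3}$. More generally, for any finite family of polynomials and all large $n$, we determine the least possible size of the largest image up to a factor $p^{o(1)}$. The proofs combine a recent incidence theorem of Le Quang-Ham with elementary differential algebra.
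\end{abstract}

\section{Introduction}

Let $K$ be a field and $p$ its characteristic, with $p=\infty$ in characteristic zero. All bivariate polynomials in the statements below are assumed to depend on both variables. For $A,B\subseteq K$, write
$$P(A,B)=\{P(a,b):a\in A,\ b\in B\}.$$
We call $P$ {\bf additive} over $K$ if $P=f(u(x)+v(y))$, and {\bf multiplicative} over $K$ if $P=f(u(x)v(y))$, for nonconstant $f,u,v\in K[t]$. In either case $P$ is {\bf special}.

Elekes and R\'onyai~\cite{ER} proved that over $\RR$ only special polynomials can take $O(n)$ values on arbitrarily large $n\times n$ grids. The diagonal case $A=B$ has fewer exceptions, as the example $x+y^2$ shows~\cite{ENR}. Jing, Roy, and Tran~\cite{JRT} found the exceptions in characteristic zero, by way of a sum-product theorem for two polynomials. Their results transfer to characteristic $p$ only when $p$ is sufficiently large in terms of $|A|$, with no stated bound. At the other extreme, Tao~\cite{Tao} treated sets that nearly fill a finite field. The closing remark of~\cite{JRT} raises the problem of the sizes in between. Our first theorem covers every size in a prime field.

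\begin{theorem}\label{thm:sym}
For each $d$ there is $\alpha=\alpha(d)>0$ such that, for every field $K$ and every $P\in K[x,y]$ of degree at most $d$, at least one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $|P(A,A)|\geq\alpha\min\{n^{5/4},\sqrt{pn}\}$ for all $n$ and all $A\subseteq K$ of size $n$.
\item $P=f(\gamma u(x)+\delta u(y))$ with $f,u\in K[t]$ nonconstant and $\gamma,\delta\in K^\times$.
\item $P=f(u^l(x)u^m(y))$ with $f,u\in K[t]$ nonconstant and $l,m\geq1$.
\end{enumerate}
\end{theorem}

As in~\cite{JRT}, this comes from comparing two polynomials. Some such comparisons were already known in characteristic $p$. Bukh and Tsimerman~\cite{BT} obtained sum-product estimates for polynomials and rational functions, and Koh, Mojarrad, Pham, and Valculescu~\cite{KMPV} compared $x+y$ with quadratic polynomials. Recently Lewko~\cite{Lewko} and, independently, Miao and Xie~\cite{MX} proved the Szemer\'edi--Trotter theorem in characteristic $p$. Le Quang-Ham~\cite{LQH} extended it to two-parameter families of curves. He deduced that
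$$|A+A|\,|F(A)+F(A)|\gg\min\{n^{5/2},pn\}$$
for $A\subseteq\FF_p$ of size $n$ and $2\leq\deg F<p$. Our second theorem identifies all the pairs for which a bound of this kind can fail.

\begin{theorem}\label{thm:pair}
For each $d$ there is $\alpha=\alpha(d)>0$ such that, for every field $K$ and all $P,Q\in K[x,y]$ of degree at most $d$, at least one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $|P(A,B)|\,|Q(A,B)|\geq\alpha\min\{n^{5/2},pn\}$ for all $n$ and all $A,B\subseteq K$ of size $n$.
\item $P=f(\gamma_1u(x)+\delta_1v(y))$ and $Q=g(\gamma_2u(x)+\delta_2v(y))$, with $\gamma_i,\delta_i\in K^\times$.
\item $P=f(u^{l_1}(x)v^{m_1}(y))$ and $Q=g(u^{l_2}(x)v^{m_2}(y))$, with $l_i,m_i\geq1$.
\end{enumerate}
In {\rm (ii)} and {\rm (iii)}, the polynomials $f,g,u,v\in K[t]$ are nonconstant.
\end{theorem}

Following~\cite{JRT}, we speak of an {\bf additive pair} in case (ii) and a {\bf multiplicative pair} in case (iii). For a polynomial that is not special, we also obtain the exponent that Raz, Sharir, and Solymosi~\cite{RSS} proved over $\RR$.

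\begin{theorem}\label{thm:ER}
For each $d$ there is $\alpha=\alpha(d)>0$ such that, if $P\in K[x,y]$ has degree at most $d$ and is not special over $K$, then
$$|P(A,B)|\geq\alpha\min\{n^{4/3},p\}$$
for all $A,B\subseteq K$ of size $n$.
\end{theorem}

In $\FF_p$ this gives a positive proportion of all values once $n\geq p^{3/4}$. The corresponding threshold in~\cite{Tao} is of order $p^{15/16}$, although that result also covers non-prime fields of large characteristic.

Our last theorem concerns the true order of magnitude over $\FF_p$. Call $u$ and $v$ the {\bf inner functions} of a special polynomial. For an inner function $w$, set $\partial w=w'$ in the additive case and $\partial w=w'/w$ in the multiplicative case. When $p$ exceeds the degree of $P$, we have
\begin{equation}\label{eq:ratio}
\frac{P_x}{P_y}=\frac{\partial u(x)}{\partial v(y)}.
\end{equation}
Thus $P$ determines $\partial u$ and $\partial v$ up to a common scalar. The {\bf rank} of a family $\cP$ of special polynomials is the dimension of the span in $K(t)$ of all the $\partial w$. For $K=\FF_p$ and $1\leq n\leq p$, put
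$$\mu(\cP,n)=\min_{A\subseteq\FF_p,\ |A|=n}\ \max_{P\in\cP}|P(A,A)|.$$

\begin{theorem}\label{thm:rank}
Let $p>d^2$, and let $\cP$ be a family of $s$ special polynomials over $\FF_p$ of degree at most $d$. If $\cP$ has rank $r$, then for each $\varepsilon>0$,
$$p^{1-1/r}n^{1/r}\ \ll_{d,s}\ \mu(\cP,n)\ \ll_{d,s,\varepsilon}\ \big(p^{1-1/r}n^{1/r}\big)^{1+\varepsilon}.$$
The upper bound holds for all $n\leq p$, and the lower bound for $n\geq p^{r/(r+1)}$.
\end{theorem}

For a single polynomial over $\FF_p$ there are therefore three behaviors:
\begin{itemize}
\item If $P$ has one of the forms (ii) or (iii) of Theorem~\ref{thm:sym}, the least value of $|P(A,A)|$ is $n^{1+o(1)}$ at every size.
\item If $P$ is any other special polynomial, it has order $\sqrt{pn}$ for $n\geq p^{2/3}$.
\item If $P$ is not special, it has order $p$ for $n\geq p^{3/4}$.
\end{itemize}

These results do not improve the known exponents in characteristic zero. Over $\RR$, Solymosi and Zahl~\cite{SZ} have the exponent $3/2$ in place of the $4/3$ of Theorem~\ref{thm:ER}, and we do not reach it. What is gained is the full range of sizes in prime fields.

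The paper is arranged as follows. Section~2 states the results that we quote, and Section~3 gives the extremal examples. Theorem~\ref{thm:pair} is proved in Section~4. We use the curves $\{(P(x,b),Q(x,c)):x\in\overline K\}$, which go back to Elekes~\cite{Elekes} and also appear in~\cite{JRT}. There, the polynomials are first assumed special by an appeal to~\cite{RSS}, and overlapping curves are then handled by o-minimality. We use neither step. A tangent space computation shows that either most of the curves are distinct or $P$ and $Q$ satisfy a differential identity. We solve this identity directly over $K$ when $p>d^2$. Section~5 proves the remaining theorems.

\subsection*{Notation and conventions}
We write $k$ for an algebraic closure of $K$, and $1/p=0$ when $p=\infty$. The polynomials $P$ and $Q$ have total degree at most $d$, and $\hat P(x,y)=P(y,x)$. Constants implied by $\ll$ and $O(\cdot)$ depend only on $d$ unless we say otherwise. The multiplicity of $\xi\in k$ as a root of $w$ is $\ord_\xi w$. When $p>d$, the derivatives $P_x$ and $P_y$ are nonzero, and we set $\rho_P=P_x/P_y$.

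\section{Preliminaries on incidences and character sums}

Our main external input is the following theorem of Le Quang-Ham~\cite[Theorem~1.2]{LQH}, whose proof builds on Lewko's method~\cite{Lewko}. We need it only over the algebraically closed field $k$.

\begin{fact}\label{fact:ST}
Let $F\in k[x_1,x_2,y_1,y_2]$ have degree at most $D$. Take $N$ distinct irreducible curves in $k^2$, each a component of $F(x_1,x_2,b,c)=0$ for some $(b,c)\in k^2$ at which this polynomial in $x_1,x_2$ is nonzero. The number of incidences between these curves and any $M$ points of $k^2$ is
$$O_D\big((MN)^{2/3}+M+N+MN/p\big).$$
\end{fact}

The next statements are standard. Part (ii) follows from B\'ezout's theorem after removing the common factor of the equations.

\begin{fact}\label{fact:geom}
\begin{enumerate}[(i)]
\item A nonzero bivariate polynomial of degree at most $D$ has at most $Dn$ zeros on an $n\times n$ grid.
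\item The common zero set $W\subseteq k^2$ of polynomials of degree at most $D$ has at most $D^2$ isolated points.
\item At a non-isolated point of $W$, there is a nonzero direction in which the derivatives of all these polynomials vanish.
\end{enumerate}
\end{fact}

We often use the trivial bound
\begin{equation}\label{eq:trivial}
|P(A,B)|\gg n\qquad\text{whenever }|A|=|B|=n\geq1.
\end{equation}
Indeed, for $n>d$ some $b\in B$ makes $P(x,b)$ nonconstant. This bound already proves Theorems~\ref{thm:sym}--\ref{thm:ER} when $p\leq d^2$, and also when $n$ is bounded in terms of $d$.

Finally, we need Weil's bound for mixed character sums (see~\cite{CP}) and Ruzsa's covering lemma (see~\cite[Chapter~2]{TV}).

\begin{fact}\label{fact:weil}
Let $\chi$ be a character of $\FF_p^\times$ of order $p-1$, with $\chi(0)=0$. Let $F,g\in\FF_p[t]$, where $F\neq0$ has $m$ distinct roots in $k$ and $g$ has degree at most $D<p$. If $g$ is nonconstant, or some root of $F$ has multiplicity not divisible by $p-1$, then
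$$\Big|\sum_{x\in\FF_p}\chi(F(x))\,e^{2\pi i g(x)/p}\Big|\leq(m+D)\sqrt p.$$
\end{fact}

\begin{fact}\label{fact:cover}
If $X$ and $Y$ are finite nonempty subsets of an abelian group, then $X\subseteq T+Y-Y$ for some $T$ with $|T|\leq|X+Y|/|Y|$.
\end{fact}

\section{Standard extremal examples}

In this section $K=\FF_p$. The coefficients of an additive pair are arbitrary elements of $\FF_p^\times$, so we need sets of every size that are almost invariant under given dilations.

\begin{lemma}\label{lem:inv}
Let $\lambda_1,\dots,\lambda_t\in\FF_p^\times$, let $2\leq m\leq p$, and let $\varepsilon>0$. There is $G\subseteq\FF_p$ with $0\in G$ and $|G|\geq m$ such that
$$|\lambda_1G+\dots+\lambda_tG|\ll_{t,\varepsilon}m^{1+\varepsilon}.$$
\end{lemma}

\begin{proof}
Put $l=\lceil t/\varepsilon\rceil$. In this proof, implied constants depend on $t$ and $l$. Let
$$G=\sum_{e\in\{0,\dots,l-1\}^t}\lambda_1^{e_1}\cdots\lambda_t^{e_t}\cdot\{-h,\dots,h\},$$
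where $h$ is least with $|G|\geq m$. Increasing $h$ by one multiplies the size by at most $3^{l^t}$, so $|G|\ll m$.

If $Y$ is a symmetric progression of bounded rank, then any bounded sum of copies of $Y$ is covered by $O(1)$ translates of $Y$. Hence Fact~\ref{fact:cover} gives
\begin{equation}\label{eq:submod}
|X+Y+Z|\ll\frac{|X+Y|\,|Y+Z|}{|Y|}
\end{equation}
for all nonempty $X$ and $Z$.

Fix $i$ and write $\lambda=\lambda_i$. Let $H$ be the part of the sum defining $G$ in which $e_i=0$. Set $G_0=\{0\}$ and $G_j=H+\lambda H+\dots+\lambda^{j-1}H$, so that $G_l=G$. For $0\leq j<l$, apply \eqref{eq:submod} with $X=G_{l-j}$, $Y=\lambda^{l-j}G_j$, and $Z=\lambda^lH$. This gives
$$|G_{l+1}|\ll|G|\,|G_{j+1}|/|G_j|.$$
Multiplying over $j$ yields $|G_{l+1}|\ll|G|^{1+1/l}$. Since $G+\lambda G\subseteq G_{l+1}+G_{l+1}$, we get $|G+\lambda G|\ll|G|^{1+1/l}$.

By Fact~\ref{fact:cover}, each $\lambda_iG$ is now covered by $O(|G|^{1/l})$ translates of $G+G$. Therefore $|\lambda_1G+\dots+\lambda_tG|\ll|G|^{1+t/l}$.
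\end{proof}

To an inner function we attach the group $\FF_p$ in the additive case and $\FF_p^\times$ in the multiplicative case. The following averaging argument is the one behind Garaev's sum-product example~\cite{Garaev}.

\begin{lemma}\label{lem:avg}
Let $w_1,\dots,w_r$ be inner functions with groups $\Gamma_1,\dots,\Gamma_r$. Let $S_i\subseteq\Gamma_i$, and let $\Omega\subseteq\FF_p$ satisfy $w_i(\Omega)\subseteq\Gamma_i$ for all $i$. There are translates $S_i'$ of $S_i$ in $\Gamma_i$ such that
$$|\{x\in\Omega:w_i(x)\in S_i'\text{ for all }i\}|\geq|\Omega|\prod_{i=1}^r\frac{|S_i|}{p}.$$
\end{lemma}

\begin{proof}
Choose the translates independently and uniformly at random. Each $x\in\Omega$ is counted with probability $\prod_i|S_i|/|\Gamma_i|$.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $P$ and $Q$ be special over $\FF_p$, let $1\leq n\leq p$, and let $\varepsilon>0$.
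\begin{enumerate}[{\rm (i)}]
\item There is $A$ of size $n$ with $|P(A,A)|\ll\sqrt{pn}$.
\item There are $A,B$ of size $n$ with $|P(A,B)|,|Q(A,B)|\ll\sqrt{pn}$.
\item If $P$ and $Q$ form an additive or a multiplicative pair, there are $A,B$ of size $n$ with $|P(A,B)|,|Q(A,B)|\ll_{d,\varepsilon}n^{1+\varepsilon}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $p\geq8d$. Let $\Omega$ be the set of points where no multiplicative inner function vanishes, so $|\Omega|\geq p/2$. A {\it progression of length $m$} will mean $\{0,\dots,m-1\}$ in $\FF_p$, or $\{1,g,\dots,g^{m-1}\}$ in $\FF_p^\times$, where $g$ is a fixed primitive root. If a required length exceeds $p-1$, the corresponding claim is trivial.

Put $m=\lceil2\sqrt{pn}\rceil$. By Lemma~\ref{lem:avg}, any two inner functions map some common $n$-element set into translates of progressions of length $m$. For (i), apply this to the two inner functions of $P$. For (ii), obtain $A$ from the two inner functions in $x$, and $B$ from the two in $y$. In both cases the images have at most $2m$ elements.

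For (iii), apply Lemma~\ref{lem:avg} to $u$ and to $v$ separately, with a set $S$ of size at least $2n$. For a multiplicative pair, take $S$ to be a progression of length $2n$. For an additive pair, take the set given by Lemma~\ref{lem:inv} for the coefficients $\gamma_1,\delta_1,\gamma_2,\delta_2$.
\end{proof}

\begin{proposition}\label{prop:upper}
The upper bound in Theorem~\ref{thm:rank} holds for all $1\leq n\leq p$.
\end{proposition}

\begin{proof}
Constants may now depend on $d$, $s$, and $\varepsilon$, and we may assume that $p$ is large. Choose inner functions $w_1,\dots,w_r$ whose $\partial w_i$ form a basis of the span. Say $w_1,\dots,w_q$ are additive and the rest are multiplicative. A nonzero polynomial is never a linear combination of logarithmic derivatives, so the two types span independent subspaces. Hence each additive inner function has the form
$$w=c+\sum_{i\leq q}\lambda_iw_i\qquad(c,\lambda_i\in\FF_p).$$

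Now let $w$ be multiplicative. Taking residues shows that the vector $(\ord_\xi w)_\xi$ is, modulo $p$, a combination of the vectors $(\ord_\xi w_i)_\xi$ with $i>q$. These last vectors are independent modulo $p$. All minors of the resulting integer matrix are $O(1)$, so for large $p$ its rank over $\QQ$ equals its rank modulo $p$. By Cramer's rule,
$$w^e=c\prod_{i>q}w_i^{e_i}$$
with $c\in\FF_p^\times$ and bounded integers $e\geq1$ and $e_i$. We may use the same $e$ for all $w$.

Put $m=\lceil2p^{1-1/r}n^{1/r}\rceil$. We may assume $m<p-1$. Apply Lemma~\ref{lem:inv} to the list of all nonzero coefficients $\lambda_i$ above, with repetitions, and call the resulting set $G$. Apply Lemma~\ref{lem:avg} with $S_i=G$ for $i\leq q$ and with progressions of length $m$ for $i>q$. Take for $\Omega$ the set where no multiplicative inner function vanishes. We obtain at least $(p/2)(m/p)^r\geq n$ points, and let $A$ consist of $n$ of them.

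If $P\in\cP$ is additive, then $u(A)+v(A)$ lies in a translate of a sum of the chosen dilates of $G$. So $|P(A,A)|\ll m^{1+\varepsilon}$. If $P$ is multiplicative, then the $e$th powers of the elements of $u(A)v(A)$ lie in a geometric progression of length $O(m)$. So $|P(A,A)|\ll m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pair}}

Throughout this section $K$ is arbitrary and $p>d^2$. Two integers in $[0,d^2]$ that agree in $K$ are then equal. We also use that a monic polynomial over $K$ which is an $e$th power in $k[t]$, with $1\leq e<p$, has its monic $e$th root in $K[t]$. Indeed, the coefficients of the root are found successively, dividing only by $e$.

The first lemma is a form, valid over $K$ and in characteristic $p$, of the derivative test of Elekes and R\'onyai~\cite{ER}.

\begin{lemma}\label{lem:structure}
If $\rho_P=a(x)/b(y)$ for some $a,b\in k(t)$, then $P$ is special over $K$.
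\end{lemma}

\begin{proof}
Write $\rho=\rho_P$. Let $\mathcal R$ be the $K$-vector space of all $R\in K[x,y]$ that have degree at most $d$ in each variable and satisfy $R_x=\rho R_y$. It contains $P$. A nonconstant $R\in\mathcal R$ depends on both variables. For such an $R$, put $l_R=\deg_xR$ and $m_R=\deg_yR$. Let $U_R(x)$ be the coefficient of $y^{m_R}$, and $V_R(y)$ the coefficient of $x^{l_R}$.

Expand $\rho=R_x/R_y$ at $y=\infty$. If $U_R$ is nonconstant, then
\begin{equation}\label{eq:expand}
\rho=\frac{U_R'(x)}{m_RU_R(x)}\,y+\text{lower powers of }y.
\end{equation}
In this case $a$ is a scalar multiple of $U_R'/U_R$, and $b$ vanishes at infinity.

If $U_R$ is constant, let $i<m_R$ be the largest index for which the coefficient $u(x)$ of $y^i$ in $R$ is nonconstant. The leading term of $\rho$ is then a nonzero constant times $u'(x)y^{i-m_R+1}$. In this case $a$ is a scalar multiple of the polynomial $u'$, and $b$ does not vanish at infinity.

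The same statements hold with the variables exchanged. A logarithmic derivative vanishes at infinity and a nonzero polynomial does not. So either $U_R$ and $V_R$ are constant for all nonconstant $R\in\mathcal R$, or they are nonconstant for all such $R$.

\medskip\noindent\emph{Case 1: they are constant.}
Then $\rho=c\,u'(x)/v'(y)$ with $u,v\in K[t]$ nonconstant of degree at most $d$. The constant $c$ lies in $K$, and we absorb it into $u$. We show by induction on $\deg_xR$ that each $R\in\mathcal R$ is a polynomial in $u(x)+v(y)$ over $K$.

Let $R\in\mathcal R$ be nonconstant. We have $v'R_x=u'R_y$, and $u'(x)$ and $v'(y)$ are coprime. So there is $H\in K[x,y]$ with
$$R_x=u'H,\qquad R_y=v'H.$$
Its degrees in $x$ and $y$ are $l_R-\deg u$ and $m_R-\deg v$. Equating mixed partial derivatives gives $u'H_y=v'H_x$, so $H\in\mathcal R$. By induction, $H=h(u+v)$ with $h\in K[t]$. Then
$$(\deg h+1)\deg u=l_R,\qquad(\deg h+1)\deg v=m_R.$$
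In particular $\deg h+1<p$, so $h$ has an antiderivative $f$ of that degree. The polynomial $R-f(u+v)$ has zero partial derivatives and degree less than $p$ in each variable. Hence it is constant.

\medskip\noindent\emph{Case 2: they are nonconstant.}
Let $R\in\mathcal R$ be nonconstant. By \eqref{eq:expand}, we can scale $a$ and $b$ so that $a=U_R'/U_R$ and $b=m_R/y+\cdots$ at infinity. Expanding $1/\rho$ at $x=\infty$ in the same way gives
$$b=\frac{\deg U_R}{l_R}\cdot\frac{V_R'}{V_R}.$$
Comparing the two descriptions of $b$ gives $l_Rm_R=\deg U_R\deg V_R$ in $K$, and hence as integers. Since $\deg U_R\leq l_R$ and $\deg V_R\leq m_R$, we conclude that
\begin{equation}\label{eq:logform}
\deg U_R=l_R,\qquad\deg V_R=m_R,\qquad\rho=\frac{U_R'/U_R}{V_R'/V_R}.
\end{equation}

Let $e$ be the greatest common divisor of the multiplicities of all roots of $U_P$ and $V_P$. Up to constant factors, $U_P=u^e$ and $V_P=v^e$ with $u,v\in K[t]$ monic. By \eqref{eq:logform}, the product $u(x)v(y)$ satisfies the differential equation defining $\mathcal R$. We show by induction on $\deg_yR$ that each $R\in\mathcal R$ is a polynomial in $uv$ over $K$.

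Let $R$ be nonconstant and put $\theta=m_R/m_P\in\QQ$. Compare residues in \eqref{eq:expand} for $R$ and for $P$. For all $\xi\in k$ this gives
$$m_P\ord_\xi U_R=m_R\ord_\xi U_P$$
in $K$, and hence as integers. Summing over $\xi$ gives $l_R=\theta l_P$. The same argument with the variables exchanged then gives $\ord_\xi V_R=\theta\ord_\xi V_P$. So $\theta$ times each multiplicity of $U_P$ or $V_P$ is an integer, and therefore $j=\theta e$ is a positive integer.

It follows that $U_R=cu^j$ with $c\in K^\times$, and that $\deg v^j=m_R$. Thus $R-c(uv)^j$ lies in $\mathcal R$ and has smaller degree in $y$. This completes the induction.
\end{proof}

\begin{lemma}\label{lem:prop}
Suppose $w_1,w_2\in K[t]$ are inner functions of degree at most $d$, and $\partial w_1$ and $\partial w_2$ are proportional. Then one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item Both are additive, and $w_2=\gamma w_1+c$ with $\gamma\in K^\times$ and $c\in K$.
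\item Both are multiplicative, and they are constant multiples of positive powers of one polynomial in $K[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The types agree, because $\partial w$ vanishes at infinity exactly when $w$ is multiplicative. The additive case is immediate from $p>d$.

In the multiplicative case, comparing residues gives $\deg w_1\cdot\ord_\xi w_2=\deg w_2\cdot\ord_\xi w_1$ in $K$, and hence as integers. Write $w_1=cu^e$, where $u\in K[t]$ is monic and its multiplicities have greatest common divisor $1$. The multiplicity vector of $w_2$ is a rational multiple of that of $u$. It is therefore an integer multiple.
\end{proof}

We say that $P$ and $Q$ are {\bf linked} if $\rho_P(x,y)/\rho_Q(x,z)$ lies in $k(y,z)$.

\begin{corollary}\label{cor:linked}
If $P$ and $Q$ are linked, then both are special over $K$, and their inner functions $u_P,u_Q$ in the variable $x$ have $\partial u_P$ and $\partial u_Q$ proportional.
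\end{corollary}

\begin{proof}
Specializing $z$ to a suitable element of $k$ writes $\rho_P$ as a function of $x$ times a function of $y$. Specializing $y$ does the same for $\rho_Q$. Now apply Lemma~\ref{lem:structure} and \eqref{eq:ratio}.
\end{proof}

\begin{proposition}\label{prop:unlinked}
If $P$ and $Q$ are not linked, then for all $A,B\subseteq K$ of size $n$,
$$|P(A,B)|\,|Q(A,B)|\gg\min\{n^{5/2},pn\}.$$
\end{proposition}

\begin{proof}
We may assume that $n$ is large in terms of $d$. Regard
\begin{equation}\label{eq:two}
P_y(x,y)Q_x(x,z)\qquad\text{and}\qquad P_x(x,y)Q_y(x,z)
\end{equation}
as polynomials in $x$. By hypothesis they are linearly independent over $k(y,z)$. So some $2\times2$ minor $\Delta(y,z)$ of their coefficient matrix is nonzero, and it has degree at most $4d$.

Call $(b,c)\in k^2$ {\it good} if $\Delta(b,c)\neq0$ and the leading coefficients in $x$ of $P$ and $Q$ do not vanish at $b$ and $c$ respectively. By Fact~\ref{fact:geom}(i), at least $n^2/2$ pairs in $B^2$ are good. For a good pair, put
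$$C_{b,c}=\{(P(x,b),Q(x,c)):x\in k\}.$$
This is an irreducible curve of degree at most $2d$. It is the zero set of $\operatorname{Res}_x(P(x,b)-s,\,Q(x,c)-t)$, which is a specialization of one polynomial in $s,t,b,c$ of degree at most $2d^2$. So Fact~\ref{fact:ST} applies to these curves.

We claim that each curve $C$ arises from at most $4d^4$ good pairs. Let $G(s,t)$ be an irreducible equation of $C$, and set
$$W=\{(y,z)\in k^2:G(P(x,y),Q(x,z))=0\text{ in }k[x]\}.$$
This set is defined by equations of degree at most $2d^2$, and it contains every good pair giving $C$. By Fact~\ref{fact:geom}(ii), it suffices to show that such a pair $(b,c)$ is isolated in $W$.

Suppose it is not. Fact~\ref{fact:geom}(iii) gives $(\beta,\gamma)\neq(0,0)$ such that
$$G_s\,\beta P_y(x,b)+G_t\,\gamma Q_y(x,c)=0\quad\text{in }k[x],$$
where $G_s$ and $G_t$ are evaluated at $(P(x,b),Q(x,c))$. Differentiating the defining identity of $W$ in $x$ gives
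$$G_s\,P_x(x,b)+G_t\,Q_x(x,c)=0.$$
Since $G$ is irreducible over $k$, its two partial derivatives do not both vanish identically on $C$. So the determinant of this linear system is zero:
$$\beta P_y(x,b)Q_x(x,c)=\gamma P_x(x,b)Q_y(x,c).$$
Thus the polynomials \eqref{eq:two} become linearly dependent at $(b,c)$. This contradicts $\Delta(b,c)\neq0$ and proves the claim.

The good pairs in $B^2$ therefore give $N\gg n^2$ distinct curves. Let $M$ be the size of $P(A,B)\times Q(A,B)$. Each curve contains at least $n/d$ points of this set, namely those with $x\in A$. By Fact~\ref{fact:ST},
$$nN\ll(MN)^{2/3}+M+N+MN/p.$$
For large $n$, the term $N$ is absorbed by the left side. Hence
$$M\gg\min\{n^{3/2}N^{1/2},\,nN,\,pn\}\gg\min\{n^{5/2},pn\}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By \eqref{eq:trivial}, we may assume $p>d^2$. If $P$ and $Q$ are not linked, then (i) follows from Proposition~\ref{prop:unlinked}. If $\hat P$ and $\hat Q$ are not linked, it follows in the same way after exchanging $A$ and $B$.

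Otherwise, Corollary~\ref{cor:linked} shows that $P$ and $Q$ are special. It also shows that Lemma~\ref{lem:prop} applies to their inner functions in $x$, and to their inner functions in $y$. Absorbing the constants from that lemma into the outer polynomials gives (ii) or (iii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:sym}, \ref{thm:ER}, \ref{thm:rank}, and other results}

As in~\cite{JRT}, the diagonal case follows by comparing $P$ with $\hat P$. We state it for families, which includes the diagonal theorem for two polynomials.

\begin{corollary}\label{cor:family}
Let $p>d^2$, and let $\cP$ be a finite family of polynomials over $K$ of degree at most $d$. Unless all members of $\cP$ are special and $\cP$ has rank $1$, every $A\subseteq K$ of size $n$ satisfies
$$\max_{P\in\cP}|P(A,A)|\gg\min\{n^{5/4},\sqrt{pn}\}.$$
\end{corollary}

\begin{proof}
Consider all the polynomials $P$ and $\hat P$ with $P\in\cP$, and note that $\hat P(A,A)=P(A,A)$. If two of them are not linked, apply Proposition~\ref{prop:unlinked} with $B=A$. Otherwise, Corollary~\ref{cor:linked} shows that all of them are special and all the $\partial w$ are proportional.
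\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By \eqref{eq:trivial}, we may assume $p>d^2$. Apply Corollary~\ref{cor:family} to $\{P\}$. If $P$ is special of rank $1$, then Lemma~\ref{lem:prop} gives (ii) or (iii).
\end{proof}

For Theorem~\ref{thm:ER} we count solutions of $P(a,b)=P(a',b')$ by incidences, as in~\cite{RSS}. One auxiliary function controls the curves that occur for many parameters.

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
We may assume that $p>d^2$ and that $n$ is large. Write $\rho=\rho_P$ and set
$$\sigma=\frac{P_{xy}}{P_xP_y},\qquad J=\sigma_xP_y-\sigma_yP_x.$$
A direct computation gives
$$(\rho_x/\rho)_y=(\sigma P_y)_x-(\sigma P_x)_y=J.$$
Since $P$ is not special, Lemma~\ref{lem:structure} shows that some irreducible $h\in k[x,y]$ involving both variables occurs in $\rho$, with an exponent $e\neq0$. Both $|e|$ and $\deg h$ are less than $p$. Hence $eh_xh_y$ is not divisible by $h$. So $(\rho_x/\rho)_y$ has a double pole along $h=0$, and in particular $J\neq0$.

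Let $E$ be the set of points of $A\times B$ at which $P_xP_y\neq0$ and $J\neq0$. By Fact~\ref{fact:geom}(i), $|E|\geq n^2/2$. Let $T$ be the number of pairs $(a,b),(a',b')\in E$ with $P(a,b)=P(a',b')$. By Cauchy--Schwarz, $|E|^2\leq T\,|P(A,B)|$. So it suffices to prove that
$$T\ll n^{8/3}+n^4/p.$$

First consider the pairs with $\sigma(a,b)=\sigma(a',b')$. For fixed $(a,b)$, the point $(a',b')$ solves
$$P=P(a,b),\qquad P_{xy}=\sigma(a,b)P_xP_y.$$
The gradients of these two equations are independent at $(a',b')$, because $P_xP_yJ\neq0$ there. So $(a',b')$ is an isolated solution. By Fact~\ref{fact:geom}(ii), these pairs contribute $O(n^2)$.

Now suppose $\sigma(a,b)\neq\sigma(a',b')$. The polynomial $F(Y,Y')=P(a,Y)-P(a',Y')$ vanishes at $(b,b')$ and has nonzero gradient there. Let $C$ be the unique component of $F=0$ through $(b,b')$. Near that point, $F$ generates the ideal of $C$. Set
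$$W_C=\{(x,x')\in k^2:P(x,Y)-P(x',Y')\text{ vanishes on }C\}.$$
Taking coordinates in a basis of the coordinate ring of $C$ shows that $W_C$ is defined by equations of degree at most $d$.

We claim that $(a,a')$ is isolated in $W_C$. If not, Fact~\ref{fact:geom}(iii) gives $(\beta,\beta')\neq(0,0)$ such that
$$H(Y,Y')=\beta P_x(a,Y)-\beta'P_x(a',Y')$$
vanishes on $C$. In particular $\beta P_x(a,b)=\beta'P_x(a',b')$, and both sides are nonzero by the definition of $E$. The gradient of $H$ at $(b,b')$ is a multiple of the gradient of $F$, so
$$\beta\,\frac{P_{xy}(a,b)}{P_y(a,b)}=\beta'\,\frac{P_{xy}(a',b')}{P_y(a',b')}.$$
Dividing this equality by the previous one gives $\sigma(a,b)=\sigma(a',b')$, a contradiction.

So each incidence between a point $(b,b')\in B^2$ and a curve $C$ accounts for at most $d^2$ of the remaining pairs. There are $n^2$ points and at most $dn^2$ curves. Fact~\ref{fact:ST} now gives the required bound on $T$.
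\end{proof}

The lower bound in Theorem~\ref{thm:rank} uses the Fourier argument familiar from large-set sum-product estimates~\cite{Garaev,BT}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let constants depend on $d$ and $s$, and assume that $n$ is large. Let $|A|=n$ and put $M=\max_{P\in\cP}|P(A,A)|$. Let $A'$ be the set of points of $A$ where no multiplicative inner function vanishes, so $|A'|\geq n/2$.

Choose inner functions $w_1,\dots,w_r$ with the $\partial w_i$ linearly independent. Let $(\Gamma_i,\circ)$ be the group of $w_i$, and let $\tilde w_i$ be the other inner function of the same polynomial. Put
$$Y_i=\tilde w_i(A'),\qquad Z_i=w_i(A')\circ Y_i.$$
Then $n\ll|Y_i|\leq n$ and $|Z_i|\leq dM$. For $t\in\Gamma_i$, let $\phi_i(t)$ be the number of $y\in Y_i$ with $t\circ y\in Z_i$. Let $\Omega$ be the set of $x\in\FF_p$ with $w_i(x)\in\Gamma_i$ for all $i$. The points of $A'$ alone give
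\begin{equation}\label{eq:count}
\sum_{x\in\Omega}\prod_{i=1}^r\phi_i(w_i(x))\gg n^{r+1}.
\end{equation}

Expand $\phi_i=\sum_\psi c_i(\psi)\psi$ in the characters of $\Gamma_i$. Since $\phi_i$ is a convolution of two indicator functions, the trivial bound and Parseval's identity give
$$|c_i(\psi)|\ll nM/p,\qquad\sum_\psi|c_i(\psi)|\ll(nM)^{1/2}.$$
For a tuple $(\psi_1,\dots,\psi_r)$, the sum $\sum_{x\in\Omega}\prod_i\psi_i(w_i(x))$ has the shape in Fact~\ref{fact:weil}. Here $g=\sum\eta_iw_i$ over the additive indices, with $\eta_i\in\FF_p$, and $F=\prod w_i^{e_i}$ over the multiplicative indices, with $1\leq e_i\leq p-1$. So the sum is $O(\sqrt p)$ unless $g$ is constant and
\begin{equation}\label{eq:degenerate}
\sum_ie_i\ord_\xi w_i\equiv0\pmod{p-1}\quad\text{for all }\xi\in k.
\end{equation}

If $g$ is constant, then all $\eta_i$ vanish, by the independence of the $w_i'$. The multiplicity vectors of the multiplicative $w_i$ are independent modulo $p$, so they have a nonzero maximal minor $\Delta=O(1)$. Then \eqref{eq:degenerate} forces $\Delta e_i\equiv0\pmod{p-1}$ for each $i$. Hence only $O(1)$ tuples are exceptional, and for these we bound the sum by $p$.

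Inserting these estimates in \eqref{eq:count} gives
$$n^{r+1}\ll p\,(nM/p)^r+\sqrt p\,(nM)^{r/2}.$$
Therefore $M^r\gg\min\{p^{r-1}n,\ n^{r+2}/p\}$. The minimum equals $p^{r-1}n$ when $n\geq p^{r/(r+1)}$.
\end{proof}

\begin{remark}
Suppose $K=\FF_p$ and $p$ is large in terms of $d$. Taking $n=\lfloor\sqrt p\rfloor$ in Propositions~\ref{prop:examples}(iii) and~\ref{prop:upper} shows that (ii) and (iii) each exclude (i), in both Theorem~\ref{thm:sym} and Theorem~\ref{thm:pair}. So the lists of exceptions are exact. Parts (i) and (ii) of Proposition~\ref{prop:examples} show that, for $n\geq p^{2/3}$, the two lower bounds are attained up to constants by all special polynomials to which they apply. In particular, the exponent $5/4$ cannot be raised throughout the range $n\leq p^{2/3}$.
\end{remark}

\begin{remark}
Three questions remain open here. First, the exponents $5/4$ and $4/3$ are unlikely to be optimal for very small sets, although Pohoata~\cite{Pohoata} has shown that $4/3$ cannot be replaced by $2-\varepsilon$ even over $\RR$. Second, the argument of~\cite{SZ} relies on consecutive elements of $A$, and we know no substitute for them in $\FF_p$. Third, our bounds are trivial for $n\geq p$. This costs nothing in prime fields. In other finite fields, a statement for larger sets has to take subfields into account.
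\end{remark}

\end{document}
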